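# Filtering the inertia: a one-limit existence proof for the stochastic compressible Navier–Stokes–Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl and Petcu proved that the compressible Navier–Stokes–Cahn–Hilliard system with thermal noise has dissipative martingale solutions. Their proof uses four approximation parameters and four limits. We give a complete proof with one parameter and one limit. We apply a Fejér filter to the inertial term of the momentum equation and leave the continuity equation, the pressure and the viscous stress unchanged. No artificial viscosity or artificial pressure is needed.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^N$ with $N\le3$, and let $Q=(0,T)\times\mathbb T$. We write $\|\cdot\|_q$ for the $L^q(\mathbb T)$ norm, $\langle\cdot,\cdot\rangle$ for the integral pairing on $\mathbb T$, and $\bar h$ for the spatial mean of $h$. We abbreviate $L^2(0,T;H^1(\mathbb T))$ to $L^2H^1$, and similarly for other spaces.

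The system is

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,&&\text{(1a)}\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\mathbb S(\nabla u)-\operatorname{div}\big(\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2\mathbb I\big),&&\text{(1b)}\\
&d(\rho c)+\operatorname{div}(\rho cu)\,dt=\Delta\mu\,dt+\textstyle\sum_k\rho\,\sigma_k(c)\,d\beta_k,&&\text{(1c)}\\
&\rho\mu=\rho f_c-\Delta c.&&\text{(1d)}
\end{aligned}
$$

Here $W=(\beta_k)_{k\ge1}$ is a sequence of independent Brownian motions, and

$$
f=a\rho^{\gamma-1}+H(c)\log\rho+G(c),\qquad p=\rho^2f_\rho=A\rho^\gamma+\rho H(c),\qquad A=a(\gamma-1),
$$

$$
\mathbb S(\nabla u)=\nu_s\big(\nabla u+\nabla u^{\mathsf T}-\tfrac2N\operatorname{div}u\,\mathbb I\big)+\nu_b\operatorname{div}u\,\mathbb I .
$$

The products $\rho f$, $\rho f_c$, $\rho f_{cc}$ are extended by zero to $\rho=0$. We assume:

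* $a>0$, $\gamma>3$, and $H,G\in C^2(\mathbb R)$. The functions $H',H'',G''$ are bounded, and $G(c)\ge\kappa c^2-C$ for some $\kappa>0$.
* $\sigma_k\in C^1(\mathbb R)$ and $\sum_k\|\sigma_k\|_{W^{1,\infty}}^2<\infty$.
* $\nu_s>0$, $\nu_b\ge0$ and $\nu:=2(1-\frac1N)\nu_s+\nu_b>0$.

The first two conditions follow from those of [FP], once the weights $\alpha_k$ used there are absorbed into $\sigma_k$. In particular, $H$ may be unbounded. The third is the viscosity condition behind the Korn inequality used in [FP].

Define

$$
\begin{aligned}
E&=\int_{\mathbb T}\Big(\tfrac12\rho|u|^2+\rho f+\tfrac12|\nabla c|^2\Big),&
D&=\int_{\mathbb T}\big(\mathbb S(\nabla u):\nabla u+|\nabla\mu|^2\big),\\
I&=\tfrac12\sum_k\int_{\mathbb T}\big(|\nabla\sigma_k(c)|^2+\rho f_{cc}\,\sigma_k(c)^2\big),&
J&=\big(\langle\rho\mu,\sigma_k(c)\rangle\big)_{k\ge1}.
\end{aligned}\tag{2}
$$

**Definition.** A *dissipative martingale solution with initial law $\Lambda_0$* consists of a stochastic basis satisfying the usual conditions, a Wiener process $W$ on it, $\mathcal F_0$-measurable data $(\rho_0,u_0,c_0)$ of law $\Lambda_0$, and progressively measurable $\rho\ge0,u,c,\mu$. The following must hold almost surely.

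1. $u,\mu\in L^2H^1$ and $c\in L^\infty H^1\cap L^2H^2$. The triple $(\rho,\rho u,\rho c)$ is weakly continuous on $[0,T]$ with values in $L^\gamma\times L^{2\gamma/(\gamma+1)}\times L^2$, and it starts at $(\rho_0,\rho_0u_0,\rho_0c_0)$.
2. Equation (1d) holds a.e. Equations (1a)–(1c) hold weakly on every interval $[0,\tau]$, with deterministic test functions in $C^1(\overline Q)$.
3. Let $E_0$ be the energy of the data. For a.e. $\tau$ and all $0\le\psi\in C^1[0,T]$,

$$
\psi(\tau)E(\tau)+\int_0^\tau\psi D\,dt\le\psi(0)E_0+\int_0^\tau(\psi'E+\psi I)\,dt+\int_0^\tau\psi J\cdot dW. \tag{3}
$$

**Theorem.** *Let $M>0$. Let $\Lambda_0$ be a Borel probability measure on $L^\gamma\times L^2\times H^1$ under which, almost surely, $\rho_0\ge0$, $\int\rho_0=M$, and*

$$
B:=1+\|\rho_0\|_\gamma+\|\sqrt{\rho_0}\,u_0\|_2+\|c_0\|_{H^1}<\infty .
$$

*Then (1) has a dissipative martingale solution with initial law $\Lambda_0$. If $B$ has moments of all orders, so do all the norms in item 1 of the definition.*

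This is the main theorem of Feireisl and Petcu [FP, Theorem 2.5]. Two points in their printed statement need comment.

*Finite initial energy.* The statement in [FP] lists $\|u_0\|_2$, but the energy inequality and the proof there use $\|\sqrt{\rho_0}u_0\|_2$. This correction is needed. For example, take

$$
\rho_0=C|x|^{-3N/(4\gamma)},\qquad |u_0|=|x|^{-N/2+N/(4\gamma)}.
$$

Then $\rho_0\in L^\gamma$ and $u_0\in L^2$, but $\rho_0u_0\notin L^{2\gamma/(\gamma+1)}$, so item 1 cannot hold.

*Sign of the density.* The definition in [FP] writes $\rho>0$. The density there is a limit of positive densities with no uniform lower bound, so what is proved is $\rho\ge0$ with positive mass. We read the condition in this usual sense. Neither proof excludes vacuum.

### 1.2. Previous work and what is new

The deterministic system was solved by Abels and Feireisl [AF]. Basarić and Giorgini [BG] build on that result to treat singular potentials. For the stochastic system, the only proof I know is that of [FP], which compares with ours as follows.

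| | [FP] | This paper |
|---|---|---|
| Limit passages | four, two of them left to the reader | one |
| Artificial viscosity and pressure | both | neither |
| Approximate solutions | parabolic regularity, the Itô–Nisio theorem, SPDE estimates up to $H^4$, stochastic compactness | Picard iteration |
| Compactness in law | Jakubowski's theorem, random Young measures | Skorokhod's theorem in a Polish space |
| Strong convergence of $\rho$ and $\nabla c$ | refers to the arguments of [AF] | proved in Section 3 |

Several approximation layers are also standard for the stochastic compressible Navier–Stokes equations alone [BH, BFH, T]. The deterministic construction of [CMZ] avoids artificial viscosity but uses five parameters.

The layers have a specific cause. Compactness of the density comes from testing the momentum equation with $\nabla\Delta^{-1}\rho$, and a Galerkin scheme does not admit this test function. One therefore regularizes the density and removes the regularization in a later limit.

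**The new ingredient is the scheme (6).** Its inertia is finite-dimensional, yet its momentum equation admits every test function, and its energy identity has no error terms.

The other ideas have known sources.

* Determining high modes from low modes by a Stokes problem recalls the nonlinear Galerkin method [FMT].
* The density bounds in Section 2.3 follow the theory of the semi-stationary Stokes system [L, Chapter 8], with a logarithmic estimate as in [BKM].
* A density-weighted Galerkin scheme for $(c,\mu)$ appears in [GT].
* Section 3 is a short version of Lions's effective viscous flux argument [L]. It treats the non-monotone pressure by Gronwall's lemma, as in [F], and obtains compactness of $\nabla c$ from (1d), as in [AF].

### 1.3. Standard tools

Inverse operators such as $\Delta^{-1}$ are set to zero on constants. Put $\mathcal R=(\partial_i\partial_j\Delta^{-1})_{ij}$. It maps scalars to matrices and, by contraction, vectors to vectors. Put

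$$
\mathcal Lu=-\operatorname{div}\mathbb S(\nabla u)=-\nu_s\Delta u-(\nu-\nu_s)\nabla\operatorname{div}u .
$$

Then $\mathcal L\nabla=-\nu\nabla\Delta$ and $\langle\mathcal Lu,u\rangle\ge\min(\nu,\nu_s)\|\nabla u\|_2^2$.

Besides basic Itô calculus and the theorems of Kolmogorov and Prokhorov, we use four facts.

**(F1) Sobolev and Calderón–Zygmund estimates.** We have $H^1\subset L^6$ and $H^2\subset L^\infty$. The embedding $L^q\subset H^{-1}$ is compact for $q>6/5$. The operator $\mathcal R$ is bounded on $L^q$ for $1<q<\infty$. The operators $\nabla\Delta^{-1}$ and $\nabla\mathcal L^{-1}$ are compact from $L^q$ to $C(\mathbb T)$ for $q>3$.

**(F2) Logarithmic estimate.** $\|\mathcal Rh\|_\infty\le C(1+\|h\|_\infty)\log(e+\|\nabla h\|_\infty)$.

Indeed, $\mathcal Rh=-\int_0^\infty\nabla^2e^{t\Delta}h\,dt$. The integrand is bounded by both $Ct^{-1/2}\|\nabla h\|_\infty$ and $Ct^{-1}e^{-t/2}\|h\|_\infty$. Split the integral at $t=(e+\|\nabla h\|_\infty)^{-2}$.

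**(F3) Renormalization.** Let $\eta(x)=x\log x$. Suppose $\rho\ge0$ is weakly continuous in $L^2$, $u\in L^2H^1$, and (1a) holds. Then for every $t$,

$$
\int_{\mathbb T}\eta(\rho(t))=\int_{\mathbb T}\eta(\rho(0))-\int_0^t\langle\rho,\operatorname{div}u\rangle .
$$

Indeed, by the commutator lemma [DL, Lemma II.1], the spatial mollifications satisfy $\partial_t\rho^\varepsilon+\operatorname{div}(\rho^\varepsilon u)\to0$ in $L^1(Q)$. Test with $\eta_l'(\rho^\varepsilon)$, where $\eta_l(0)=0$ and $\eta_l'$ is $\eta'$ truncated at $\pm l$. Let $\varepsilon\to0$ and then $l\to\infty$, using $0\le x\eta_l'-\eta_l\le x$.

**(F4) Skorokhod representation** (see [VW, §1.10]). Let $\Xi_n$ be a tight sequence in a Polish space, defined on a Polish probability space $\Omega_0$. Then there are a probability space $\Omega$ and measure-preserving maps $\pi_n:\Omega\to\Omega_0$ such that $\Xi_n\circ\pi_n$ converges a.s. along a subsequence.

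To obtain this form, take the usual a.s. convergent copies $\tilde\Xi_n$ and draw $\pi_n$ from the conditional law on $\Omega_0$ given $\Xi_n=\tilde\Xi_n$.

Finally, Young's inequality and the assumptions on $f$ give, for some $\kappa'>0$,

$$
\rho f\ge\kappa'(\rho^\gamma+\rho c^2)-C,\qquad |p|+|\rho f|\le C(1+\rho^\gamma+|c|^3), \tag{4}
$$

$$
|f_c|\le C(1+|c|+|\log\rho|),\qquad |f_{cc}|\le C(1+|\log\rho|). \tag{5}
$$

## 2. The approximation

### 2.1. The scheme

Let $\Omega_0$ be the canonical space of the data and an independent $W$, with the augmented natural filtration.

Let $X_n$ be the space of real trigonometric polynomials with frequencies $|\xi|_\infty<n$, and let $P=P_n$ be the orthogonal projection onto it. Let $K=K_n$ be the Fejér operator, with symbol

$$
k_n(\xi)=\prod_{i=1}^N(1-|\xi_i|/n)_+ .
$$

It is convolution with an even probability density. Thus it is symmetric, commutes with derivatives, and is a contraction on every $L^q$. It converges strongly to the identity on $L^q$ for $q<\infty$. Also $K=KP$, and $K$ is invertible on $X_n$.

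We seek $\rho>0$, a velocity $u$, and $X_n$-valued $c,\mu$. With the abbreviations

$$
v=Ku,\qquad m=\rho v,\qquad\theta=\mu-f_c,\qquad g=\rho\theta\nabla c,\qquad s_k=K\sigma_k(c),
$$

the scheme is

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,&&\text{(6a)}\\
&K\big[\partial_tm+\operatorname{div}(m\otimes u)\big]+\mathcal Lu+\nabla p=g,&&\text{(6b)}\\
&P\big[d(\rho c)+\operatorname{div}(\rho cu)\,dt\big]=\Delta\mu\,dt+\textstyle\sum_kP(\rho s_k)\,d\beta_k,&&\text{(6c)}\\
&P(\rho\theta)=-\Delta c.&&\text{(6d)}
\end{aligned}
$$

The velocity $u$ is *not* restricted to $X_n^N$, and (6b) is an identity in $H^{-1}$ for a.e. $t$. By (6a), the two square brackets equal $\rho(\partial_tv+u\cdot\nabla v)$ and $\rho(dc+u\cdot\nabla c\,dt)$.

For $\rho>0$, the operator $\mathcal M_\rho\varphi=P(\rho\varphi)$ is positive definite on $X_n$. We prescribe

$$
\rho(0)=(1-\tfrac1n)K\rho_0+\tfrac1n\bar\rho_0,\qquad c(0)=Pc_0,\qquad v(0)=\mathcal M_{\rho(0)}^{-1}P\big(\sqrt{\rho(0)\rho_0}\,u_0\big). \tag{7}
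$$

The density $\rho(0)$ has mass $M$, and $\|\log\rho(0)\|_{W^{1,\infty}}$ is bounded by a deterministic constant $C_n$. Testing the equation for $v(0)$ with $v(0)$ gives

$$
\|\sqrt{\rho(0)}\,v(0)\|_2\le\|\sqrt{\rho_0}\,u_0\|_2 . \tag{8}
$$

We call a continuous adapted solution *regular* if, almost surely, $\log\rho$ is Lipschitz in $(t,x)$ and $\nabla u$ is bounded.

### 2.2. The energy estimate

Define $E_n,D_n,I_n,J_n$ by (2), with $|v|^2$ in place of $|u|^2$ and $s_k$ in place of $\sigma_k(c)$. By (4), we can fix $C_0$ so that $C_0+E_n$ dominates a positive multiple of $1+\int(\rho|v|^2+\rho^\gamma+\rho c^2+|\nabla c|^2)$.

**Lemma 1.** *A regular solution of (6)–(7), defined up to a stopping time $\tau\le T$, satisfies*

$$
dE_n+D_n\,dt=I_n\,dt+J_n\cdot dW. \tag{9}
$$

*Put $Y(t)=C_0+E_n(t)+\int_0^tD_n$ and $Z=\sup_{t\le\tau}Y(t)$. For all $\alpha\ge1$ and $\lambda>0$,*

$$
\mathbb P(Z>\lambda)\le\mathbb E\min\{1,\;C_\alpha(B^\gamma/\lambda)^\alpha\}. \tag{10}
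$$

*With $\gamma_*=6\gamma/(\gamma+6)>2$, the following norms on $[0,\tau]$ are bounded by a polynomial in $Z$:*

$$
\begin{gathered}
\rho\in L^\infty L^\gamma,\qquad c\in L^\infty H^1\cap L^2H^2,\qquad u,v,\mu\in L^2H^1,\qquad\sqrt\rho\,\theta,\ \rho\theta\in L^2L^2,\\
m\in L^\infty L^{2\gamma/(\gamma+1)}\subset L^\infty L^{3/2},\qquad m,\rho u\in L^2L^{\gamma_*},\qquad\rho c\in L^\infty L^2,\\
p,\ g,\ m\otimes u,\ \rho cu\in L^2L^1 .
\end{gathered}\tag{11}
$$

*The constants and the polynomial do not depend on $n$ or $\tau$.*

*Proof.* Test (6b) with $u$. Since $K$ is symmetric and $Ku=v$,

$$
\frac d{dt}\int\tfrac12\rho|v|^2+\langle\mathcal Lu,u\rangle=\langle p,\operatorname{div}u\rangle+\langle g,u\rangle .
$$

Itô's formula, applied pointwise in $x$ and then integrated, gives

$$
d\int\big(\rho f+\tfrac12|\nabla c|^2\big)=\langle(\rho f)_\rho,\partial_t\rho\rangle\,dt+\langle\rho f_c-\Delta c,dc\rangle+I_n\,dt .
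$$

By (6a) and the identity $p=\rho(\rho f)_\rho-\rho f$,

$$
\langle(\rho f)_\rho,\partial_t\rho\rangle=\langle\rho f_c,u\cdot\nabla c\rangle-\langle p,\operatorname{div}u\rangle .
$$

Since $c$ and $\mu$ take values in $X_n$, equations (6d) and (6c) give

$$
\langle\rho f_c-\Delta c,dc\rangle=\langle\rho\mu,dc\rangle=-\big(\langle\rho\mu,u\cdot\nabla c\rangle+\|\nabla\mu\|_2^2\big)dt+J_n\cdot dW .
$$

Adding these identities proves (9).

Next, test (6d) with $s_k$:

$$
J_{n,k}=\langle\rho f_c,s_k\rangle+\langle\nabla c,\nabla s_k\rangle . \tag{12}
$$

We have $\|s_k\|_\infty\le\|\sigma_k\|_\infty$ and $\|\nabla s_k\|_2\le\|\sigma_k'\|_\infty\|\nabla c\|_2$. With (5), this gives $|I_n|+|J_n|_{\ell^2}\le CY$. Since $dY=I_n\,dt+J_n\cdot dW$, the process $e^{-C't}Y^\alpha$ is a positive local supermartingale for a suitable $C'=C'(\alpha)$. Also $Y(0)\le CB^\gamma$ by (4), (7) and (8). The maximal inequality, conditional on $\mathcal F_0$, gives (10).

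Finally, $M\bar h=\langle\rho,h\rangle-\langle\rho,h-\bar h\rangle$, so Poincaré's inequality gives

$$
\|h\|_{H^1}\le C(1+\|\rho\|_2)\|\nabla h\|_2+C|\langle\rho,h\rangle| .
$$

Apply this to $c$, $v$ and $\mu$. Since $\|\nabla v\|_2\le\|\nabla u\|_2$, $\bar u=\bar v$ and $\int\rho\mu=\int\rho f_c$, we obtain the $H^1$ bounds in (11). The others follow from (4), (5), Hölder's inequality, $H^1\subset L^6$, and $\|\Delta c\|_2\le\|\rho\theta\|_2$. ∎

### 2.3. Solving the scheme

**Lemma 2.** *For every $n$, problem (6)–(7) has a regular solution on $[0,T]$.*

*Proof.* Constants in this proof may depend on $n$.

**Step 1: reduction to a transport equation and an SDE.** Take $r=\log\rho$ and $z=(v,c)\in X_n^{N+1}$ as the unknowns. Equation (6d) and the high frequencies of (6b) determine $\mu$ and $u$ explicitly:

$$
\mu=\mathcal M_\rho^{-1}\big(P(\rho f_c)-\Delta c\big),\qquad u=K^{-1}v+(1-P)\big(\nu^{-1}\nabla\Delta^{-1}p+\mathcal L^{-1}g\big).
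$$

In particular,

$$
\nu\operatorname{div}u=p+\Phi,\qquad\Phi=\nu\operatorname{div}K^{-1}v-Pp-(1-P)\Delta^{-1}\operatorname{div}g. \tag{13}
$$

The rest of (6) is equivalent to

$$
\partial_tr+u\cdot\nabla r=-\operatorname{div}u,\qquad dz=b\,dt+\sum_k(0,s_k)\,d\beta_k, \tag{14}
$$

where

$$
b=\mathcal M_\rho^{-1}\Big(K^{-1}P(g-\nabla p-\mathcal Lu)-P(\rho u\cdot\nabla v),\ \ \Delta\mu-P(\rho u\cdot\nabla c)\Big).
$$

**Step 2: local solutions.** Consider the set $\{\|r\|_\infty\le R,\ |z|\le R\}$ in $C(\mathbb T)\times X_n^{N+1}$. By (F1) and (13), the quantities $u$, $\operatorname{div}u$ (both in the sup norm), $b$ and $(s_k)\in\ell^2(X_n)$ are bounded Lipschitz functions of $(r,z)$ on this set. If $r$ is Lipschitz in $x$, then (F2) and (13) also give

$$
\|\nabla u\|_\infty\le C_R\log(e+\|\nabla r\|_\infty),\qquad\|\nabla\operatorname{div}u\|_\infty\le C_R(e+\|\nabla r\|_\infty). \tag{15}
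$$

Extend these coefficients to all $(r,z)$ by first truncating $r$ at $\pm R$ and retracting $z$ onto the ball of radius $R$. All these properties then hold globally.

Let $y$ solve $y'=2C_Ry\log y$, where $y(0)$ is a deterministic bound for $e+\|\nabla r(0)\|_\infty$. This solution exists for all time. Consider the continuous adapted processes $(r,z)$ that have the initial values (7) and satisfy

$$
e+\|\nabla r(t)\|_\infty\le y(t),\qquad\mathbb E\sup_t\big(\|r\|_\infty^2+|z-z(0)|^2\big)<\infty .
$$

They form a complete metric space under the mean-square sup distance.

Given such a process, evaluate the coefficients of (14) on it, and let $(\tilde r,\tilde z)$ be the solution of the resulting linear problem. Here $\tilde r$ is found by characteristics. By (15), the function $\ell=e+\|\nabla\tilde r\|_\infty$ satisfies

$$
\ell(t)\le y(0)+C_R\int_0^t(\ell\log y+y).
$$

Hence $\ell\le y$ by Gronwall's lemma, and the map $(r,z)\mapsto(\tilde r,\tilde z)$ preserves our space.

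For two inputs, integrating along the characteristics of $u_1$ gives

$$
\|(\tilde r_1-\tilde r_2)(t)\|_\infty\le\int_0^t\big(y\,\|u_1-u_2\|_\infty+\|\operatorname{div}(u_1-u_2)\|_\infty\big).
$$

Let $d(t)=\mathbb E\sup_{[0,t]}(\|r_1-r_2\|_\infty^2+|z_1-z_2|^2)$, and define $\tilde d$ likewise for the outputs. The last inequality and Doob's inequality give $\tilde d(t)\le C\int_0^td$. So an iterate of the map is a contraction, and there is a unique fixed point.

The fixed point is a regular solution of (6) up to

$$
\tau_R=T\wedge\inf\{t:\max(\|r\|_\infty,|z|)\ge R\}.
$$

The same difference estimate, stopped at these times, shows that the solutions for different $R$ are consistent.

**Step 3: no explosion.** Let $Z^R$ be the variable of Lemma 1 for $\tau=\tau_R$. Below, $C(Z^R)$ denotes an increasing function of $Z^R$ that does not otherwise depend on $R$.

Fix $q\in(3,\gamma)$. All norms on $X_n$ are equivalent, so (5) and (11) bound $c$ in $L^\infty L^\infty$ and $g$ in $L^2L^q$. By (F1),

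$$
\int_0^{\tau_R}\|\Phi\|_\infty\,dt\le C(Z^R).
$$

Along characteristics, (13) and (14) give

$$
\nu\dot r=-p-\Phi .
$$

Since $p=A\rho^\gamma+\rho H(c)\ge-C(Z^R)$, this bounds $r$ from above. Then $p$ is bounded, and the same equation bounds $r$ from below. The kinetic energy now bounds $v$.

Thus $\|r\|_\infty+|z|\le C(Z^R)$ on $[0,\tau_R]$. By (10),

$$
\mathbb P(\tau_R<T)\le\mathbb P\big(C(Z^R)\ge R\big)\to0\qquad(R\to\infty).\qquad∎
$$

From now on these solutions carry the index $n$, and $Z_n$ is the variable of Lemma 1 with $\tau=T$.

## 3. Compactness of sample paths

This section is deterministic. Let $\chi$ range over the real trigonometric basis, and consider the countably many functions of time

$$
\big\langle(\rho_n,m_n,\rho_nc_n)(t),\chi\big\rangle,\qquad\int_0^t\big\langle(u_n,c_n,\mu_n),\chi\big\rangle . \tag{16}
$$

**Proposition 3.** *Take sample paths of regular solutions along a sequence $n\to\infty$. Suppose that $Z_n$ is bounded, that $\rho_n(0)$ converges in $L^\gamma$, and that each function in (16) converges uniformly. Then there are $\rho\ge0,u,c,\mu$, with the regularity in item 1 of the definition, such that:*

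*(a) $(\rho_n,m_n,\rho_nc_n)(t)\rightharpoonup(\rho,\rho u,\rho c)(t)$ for every $t$, and $(u_n,v_n,\mu_n)\rightharpoonup(u,u,\mu)$ in $L^2H^1$.*

*(b) The products $\rho_nu_n$, $m_n\otimes u_n$, $\rho_nc_nu_n$, $\rho_n\mu_n$ converge to $\rho u$, $\rho u\otimes u$, $\rho cu$, $\rho\mu$ when tested with $1_{(0,t)}\varphi$, for $\varphi\in C^\infty(\mathbb T)$.*

*(c) $c_n\to c$ in $L^2H^1$, $\rho_n\to\rho$ in $L^{\gamma+1}(Q)$, and $\sqrt{\rho_n}\,v_n\to\sqrt\rho\,u$ in $L^2(Q)$.*

We use the following observation repeatedly.

> **(C)** Let $h_n$ be bounded in $L^\infty L^1\cap L^2L^q$, with $q>6/5$. Suppose that, for a.e. $t$, each Fourier coefficient of $h_n(t)$ converges to that of $h(t)$. Then $h_n\to h$ in $L^2H^{-1}$. Hence $\int_0^t\langle h_n,w_n\rangle\to\int_0^t\langle h,w\rangle$ whenever $w_n\rightharpoonup w$ in $L^2H^1$.

Indeed, any finite set of modes converges by dominated convergence. The remaining modes are uniformly small because $L^q\subset H^{-1}$ is compact.

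*Proof of Proposition 3.*

**Step 1: weak limits and products.** The bounds (11) and the convergence of (16) give weak limits $u,c,\mu$ in the stated spaces. They also give weak limits of $\rho_n(t)$, $m_n(t)$ and $\rho_nc_n(t)$ for every $t$, and these limits are weakly continuous in $t$. Moreover $v_n=K_nu_n\rightharpoonup u$.

Apply (C) to $\rho_n$, with $w_n=\varphi v_n$ and $w_n=\varphi c_n$. This identifies the limits of $m_n$ and $\rho_nc_n$ as the weakly continuous representatives of $\rho u$ and $\rho c$, which proves (a).

Applying (C) to $\rho_n$, $m_n$ and $\rho_nc_n$ gives (b). In particular, $(\rho,u)$ solves (1a). It also gives

$$
\int_Q\rho_n|v_n-u|^2=\int_Q\big(m_n\cdot(v_n-2u)+\rho_n|u|^2\big)\to0,\qquad\int_Q\rho_n|c_n-c|^2\to0, \tag{17}
$$

where the second integral is expanded like the first. For the term $\rho_n|u|^2$ we use weak-$*$ convergence of $\rho_n$ in $L^\infty L^3$.

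**Step 2: the concentration.** Test (6d) with $c_n-P_nc$. By (11) and (17),

$$
\int_Q\nabla c_n\cdot\nabla(c_n-c)=\int_Q\sqrt{\rho_n}\theta_n\,\sqrt{\rho_n}(c_n-c)+\int_Q\rho_n\theta_n\,(c-P_nc)\to0 .
$$

So $\nabla c_n\to\nabla c$ in $L^2(Q)$. Together with (17), the Poincaré inequality in the proof of Lemma 1 gives $c_n\to c$ in $L^2H^1$.

**Step 3: integrability of the pressure.** Put $\mathcal R_n=K_n\mathcal R$. These operators are uniformly bounded on $L^q$ for $1<q<\infty$.

Let $h$ be weakly continuous in $L^\gamma$, with $\partial_th+\operatorname{div}F=0$ for some $F\in L^2(Q)$. Put $\phi=\nabla\Delta^{-1}h$. Then $K_n\phi$ is an absolutely continuous $X_n^N$-valued function, and

$$
\partial_tK_n\phi=-\mathcal R_nF,\qquad\nabla K_n\phi=\mathcal R_nh .
$$

Testing (6b) with $\phi$ gives

$$
\begin{aligned}
\int_0^t\langle p_n-\nu\operatorname{div}u_n,\,h-\bar h\rangle={}&\big[\langle m_n,K_n\phi\rangle\big]_0^t-\int_0^t\langle g_n,\phi\rangle\\
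&+\int_0^t\Big(\langle F,\mathcal R_nm_n\rangle-\langle u_n,(\mathcal R_nh)m_n\rangle\Big).
\end{aligned}\tag{18}
$$

First take $(h,F)=(\rho_n,\rho_nu_n)$. By (F1) and (11), $\phi$ is uniformly bounded, $F$ and $m_n$ are bounded in $L^2L^2$, $u_n$ is bounded in $L^2L^6$, and $\mathcal R_nh$ is bounded in $L^\infty L^3$. So the right side of (18) is bounded.

On the left, the integrals of $\rho_n^2H(c_n)$, $p_n\bar\rho_n$ and $\rho_n\operatorname{div}u_n$ are bounded by (11). The remaining term is $A\int_0^t\int\rho_n^{\gamma+1}$, which is therefore bounded too. Hence

$$
\rho_n\rightharpoonup\rho\quad\text{in }L^{\gamma+1}(Q). \tag{19}
$$

**Step 4: the effective viscous flux.** Put $h_n=\rho_n-\rho$, which has mean zero. We claim that for every $t$,

$$
\int_0^t\langle p_n-\nu\operatorname{div}u_n,\,h_n\rangle\to0 . \tag{20}
$$

Use (18) with $h=h_n$ and $F=h_nu_n+\rho(u_n-u)$. By the compactness in (F1), $\|\phi\|_\infty\to0$ at every time, and it is uniformly bounded. So the first two terms on the right tend to zero. The last term is

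$$
\int_0^t\Big(\langle u_n,\mathcal C_n\rangle+\langle u_n-u,\rho\mathcal R_nm_n\rangle\Big),\qquad\mathcal C_n=h_n\mathcal R_nm_n-(\mathcal R_nh_n)m_n .
$$

Both $\mathcal C_n$ and $\rho\mathcal R_nm_n$ are bounded in $L^\infty L^1\cap L^2L^q$, where

$$
\frac1q=\frac2\gamma+\frac16<\frac56 .
$$

By (C), it suffices to show that, at each fixed time, the Fourier coefficients of $\rho\mathcal R_nm_n$ converge and those of $\mathcal C_n$ tend to zero. Take $\chi=e^{i\zeta\cdot x}$. With summation over $j$,

$$
\langle\rho\mathcal R_n^{ij}m_n^j,\chi\rangle=\langle m_n^j,\mathcal R_n^{ij}(\rho\chi)\rangle,\qquad
\langle\mathcal C_n^i,\chi\rangle=\langle m_n^j,\ \mathcal R_n^{ij}(\chi h_n)-\chi\mathcal R_n^{ij}h_n\rangle .
$$

The first expression converges, because $m_n$ converges weakly in $L^{3/2}$ and $\mathcal R_n(\rho\chi)$ converges strongly in $L^3$.

For the second, the symbol $a_n(\xi)=k_n(\xi)\xi_i\xi_j/|\xi|^2$ satisfies

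$$
|a_n(\xi+\zeta)-a_n(\xi)|\le\frac{C_\zeta}{1+|\xi|}\qquad\text{uniformly in }n.
$$

Indeed, $k_n$ is $C/n$-Lipschitz and supported in $|\xi|_\infty\le n$, and the other factor is homogeneous of degree zero and smooth away from the origin. By Plancherel's theorem,

$$
\|\mathcal R_n(\chi h_n)-\chi\mathcal R_nh_n\|_2\le C_\zeta\|h_n\|_{H^{-1}}\to0 .
$$

This commutator is also bounded in $L^\gamma$. Since $\gamma>3$, it tends to zero in $L^3$. This proves (20).

**Step 5: the density.** Fix $t$ and decompose

$$
p_n=A(\rho_n^\gamma-\rho^\gamma)+H(c)h_n+p(\rho,c)+\rho_n\big(H(c_n)-H(c)\big).
$$

The last two terms contribute $o(1)$ to (20). For $p(\rho,c)$, which lies in $L^{(\gamma+1)/\gamma}(Q)$, this follows from (19). For the other, $\rho_nh_n$ is bounded in $L^2(Q)$ and $H(c_n)\to H(c)$ in $L^2(Q)$.

Subtract the identities (F3) for $\rho_n$ and $\rho$. Using $\int_0^t\langle\rho,\operatorname{div}(u_n-u)\rangle\to0$ and (20), we get

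$$
\nu\int_{\mathbb T}\big(\eta(\rho_n)-\eta(\rho)\big)(t)+\int_0^t\!\!\int_{\mathbb T}\big(A(\rho_n^\gamma-\rho^\gamma)h_n+H(c)h_n^2\big)\to0 . \tag{21}
$$

Put

$$
\rho_n^*=\max(\rho_n,\rho)>0,\qquad\delta_n(t)=\int_{\mathbb T}\frac{h_n^2}{\rho_n^*}(t)\le2M .
$$

Since $\eta''(x)=1/x$,

$$
\eta(\rho_n)+\eta(\rho)-2\eta\Big(\frac{\rho_n+\rho}2\Big)\ge\frac{h_n^2}{4\rho_n^*}.
$$

Also $\liminf\int\eta(\frac{\rho_n+\rho}2)\ge\int\eta(\rho)$ at time $t$, by convexity. So the first term of (21) is at least $\frac\nu4\delta_n(t)-o(1)$.

For the second term, note that

$$
(\rho_n^\gamma-\rho^\gamma)h_n\ge(\rho_n^*)^{\gamma-1}h_n^2\ge|h_n|^{\gamma+1}.
$$

By Young's inequality,

$$
|H(c)|\,\rho_n^*\le\tfrac A2(\rho_n^*)^\gamma+\Gamma(t),\qquad\Gamma=C(1+\|c\|_\infty^2).
$$

Here $\Gamma\in L^1(0,T)$ because $c\in L^2H^2$. Multiplying this inequality by $h_n^2/\rho_n^*$ and inserting it into (21) gives

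$$
\frac\nu4\delta_n(t)+\frac A2\int_0^t\!\!\int_{\mathbb T}|h_n|^{\gamma+1}\le\int_0^t\Gamma\delta_n+o(1). \tag{22}
$$

By the reverse Fatou lemma, the bounded function $\delta=\limsup\delta_n$ satisfies $\frac\nu4\delta(t)\le\int_0^t\Gamma\delta$. Gronwall's lemma gives $\delta=0$. Then (22) at $t=T$ gives $\rho_n\to\rho$ in $L^{\gamma+1}(Q)$.

Finally, by dominated convergence,

$$
\int_Q|\sqrt{\rho_n}-\sqrt\rho|^2|u|^2\le\int_0^T\|h_n\|_{3/2}\|u\|_6^2\,dt\to0 .
$$

With (17), this completes the proof of (c). ∎

## 4. Proof of the theorem

### Step 1: almost sure convergence

Let $\Xi_n$ consist of the data $(\rho_0,u_0,\sqrt{\rho_0}u_0,c_0)$, the variable $Z_n$, the process $W$, and all the processes (16). It takes values in the Polish space

$$
L^\gamma\times L^2\times L^2\times H^1\times\mathbb R\times C[0,T]^{\mathbb N}.
$$

Tightness can be checked one coordinate at a time. The data and $W$ have fixed laws, and $Z_n$ is tight by (10).

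Fix $\chi$. For large $n$ it belongs to $X_n$, and it is an eigenfunction of $K_n$ with eigenvalue tending to $1$. By (6) and (11), each process in (16) is then bounded in $H^1(0,T)$ by a polynomial in $Z_n$, apart from the martingale part of $\langle\rho_nc_n,\chi\rangle$. The integrands of that martingale satisfy the deterministic bound

$$
|\langle\rho_ns_{n,k},\chi\rangle|\le M\|\chi\|_\infty\|\sigma_k\|_\infty ,
$$

so it is tight by Kolmogorov's criterion. Thus $\Xi_n$ is tight.

Apply (F4), and compose the whole $n$-th approximation with $\pi_n$, including its data, its filtration and its Wiener process, now called $W_n$. All its identities are preserved. Along a subsequence, $\Xi_n$ now converges a.s., and the limit data have law $\Lambda_0$. By (7) and (8),

$$
\begin{gathered}
\rho_n(0)\to\rho_0\ \text{in }L^\gamma,\qquad c_n(0)\to c_0\ \text{in }H^1,\\
\langle m_n(0),\chi\rangle\to\langle\rho_0u_0,\chi\rangle,\qquad\limsup E_n(0)\le E_0 .
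\end{gathered}\tag{23}
$$

Proposition 3 applies to almost every sample. It yields $(\rho,u,c,\mu)$ satisfying item 1 of the definition.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by the limit data, the limit $W$ of $W_n$, and the limits of the processes (16). For each $n$, the increments of $W_n$ after time $t$ are independent of the corresponding variables up to time $t$. Independence passes to a.s. limits, so $W$ is an $(\mathcal F_t)$-Wiener process.

The Fourier coefficients of $\rho$, $\rho u$ and $\rho c$ are continuous and adapted. Those of $u$, $c$ and $\mu$ are, for a.e. $t$, left derivatives of continuous adapted processes. So all these functions have progressively measurable versions.

### Step 2: the nonlinear terms

Fix a sample. By Proposition 3, $(\rho_n,c_n)(t)\to(\rho,c)(t)$ in $L^\gamma\times H^1$, boundedly and in measure with respect to $t$.

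By (4), (5) and the assumption on $\sigma_k$, the following maps are continuous on $\{\rho\ge0\}\subset L^\gamma\times H^1$ and bounded on bounded sets:

$$
(\rho,c)\mapsto p,\ \rho f\in L^1,\qquad(\rho,c)\mapsto\rho f_c,\ \rho f_{cc}\in L^2,\qquad c\mapsto\sigma_k(c)\in H^1 .
$$

With Proposition 3(b), we can therefore pass to the limit in (6d). This gives (1d), and also $\rho_n\theta_n\rightharpoonup-\Delta c$ in $L^2(Q)$. Since $\nabla c_n$ converges strongly,

$$
g_n\rightharpoonup-\Delta c\,\nabla c=-\operatorname{div}\big(\nabla c\otimes\nabla c-\tfrac12|\nabla c|^2\mathbb I\big)\quad\text{in }L^1(Q). \tag{24}
$$

The contractions $K_n$ converge strongly to the identity on $H^1$. So Proposition 3(c) and dominated convergence in $t$ and $k$ give

$$
p_n\to p\ \text{in }L^1(Q),\qquad E_n\to E,\quad I_n\to I\ \text{in }L^1(0,T), \tag{25}
$$

$$
J_n\to J,\qquad\big(\langle\rho_ns_{n,k},\chi\rangle\big)_k\to\big(\langle\rho\sigma_k(c),\chi\rangle\big)_k\qquad\text{in }L^2(0,T;\ell^2). \tag{26}
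$$

For $J_n$, we pass to the limit in (12) and then use (1d).

### Step 3: the stochastic integrals

Let $U_n\to U$ be any one of the a.s. convergences in (26). We claim that

$$
\int_0^\cdot U_n\cdot dW_n\to\int_0^\cdot U\cdot dW\quad\text{uniformly on }[0,T],\text{ in probability}. \tag{27}
$$

This is classical (compare [DGT, Lemma 2.1]), and we include the proof. Let $\|\cdot\|$ be the norm of $L^2(0,T;\ell^2)$. Stopping and Doob's inequality give, for any progressive integrand $V$,

$$
\mathbb P\Big(\sup_t\Big|\int_0^tV\cdot dW\Big|>\varepsilon\Big)\le\varepsilon+\mathbb P(\|V\|^2\ge\varepsilon^3). \tag{28}
$$

The same holds for $W_n$ and its filtration.

Divide $[0,T]$ into $l$ equal intervals. Let $\Pi_l$ discard all but the first $l$ components, and replace these on each interval by their average over the preceding interval, with value zero on the first. The maps $\Pi_l$ preserve progressive measurability, are contractions, and converge strongly to the identity.

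For fixed $l$, we have $\int\Pi_lU_n\cdot dW_n\to\int\Pi_lU\cdot dW$ uniformly a.s., since these integrals are finite sums. Moreover, almost surely,

$$
\lim_n\|U_n-\Pi_lU_n\|=\|U-\Pi_lU\|\to0\qquad(l\to\infty).
$$

Applying (28) to the two remainders proves (27). There are only countably many such integrals, so along a further subsequence they all converge uniformly a.s.

### Step 4: conclusion

Test (6a)–(6c) with $\chi$ and integrate over $[0,\tau]$. Proposition 3 and (23)–(27) give the limit of every term. So (1a)–(1c) hold with the test function $\chi$.

Integration by parts in time extends this to the functions $\psi(t)\chi(x)$ with $\psi\in C^1[0,T]$. Their span is dense in $C^1(\overline Q)$. Passing to the closure, with the Itô isometry for the stochastic term, proves item 2 of the definition.

Next put $\mathcal N_n=\int_0^\cdot J_n\cdot dW_n$. For $0\le\psi\in C^1[0,T]$, identity (9) gives

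$$
\psi(\tau)E_n(\tau)+\int_0^\tau\psi D_n=\psi(0)E_n(0)+\int_0^\tau(\psi'E_n+\psi I_n)+\psi(\tau)\mathcal N_n(\tau)-\int_0^\tau\psi'\mathcal N_n .
$$

Fix a sample. By (25), there is a subsequence along which $E_n(\tau)\to E(\tau)$ for a.e. $\tau$. The dissipation term is weakly lower semicontinuous. By (27), the last two terms together converge to $\int_0^\tau\psi J\cdot dW$. With (23) and (25), this proves the energy inequality (3).

Finally, suppose that $B$ has moments of all orders. Then (10) bounds every moment of $Z_n$ uniformly in $n$. By (11), weak lower semicontinuity and Fatou's lemma, the norms in item 1 have moments of all orders. ∎

## References

[AF] H. Abels, E. Feireisl, *On a diffuse interface model for a two-phase flow of compressible viscous fluids*, Indiana Univ. Math. J. 57 (2008), 659–698.

[BG] D. Basarić, A. Giorgini, *Global weak solutions to a compressible Navier–Stokes/Cahn–Hilliard system with singular entropy of mixing*, arXiv:2506.07835.

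[BKM] J. T. Beale, T. Kato, A. Majda, *Remarks on the breakdown of smooth solutions for the 3-D Euler equations*, Comm. Math. Phys. 94 (1984), 61–66.

[BFH] D. Breit, E. Feireisl, M. Hofmanová, *Stochastically Forced Compressible Fluid Flows*, De Gruyter, 2018.

[BH] D. Breit, M. Hofmanová, *Stochastic Navier–Stokes equations for compressible fluids*, Indiana Univ. Math. J. 65 (2016), 1183–1250.

[CMZ] N. Chaudhuri, P. B. Mucha, E. Zatorska, *A new construction of weak solutions to compressible Navier–Stokes equations*, arXiv:2211.12189.

[DGT] A. Debussche, N. Glatt-Holtz, R. Temam, *Local martingale and pathwise solutions for an abstract fluids model*, Physica D 240 (2011), 1123–1144.

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989), 511–547.

[F] E. Feireisl, *Compressible Navier–Stokes equations with a non-monotone pressure law*, J. Differential Equations 184 (2002), 97–108.

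[FP] E. Feireisl, M. Petcu, *A diffuse interface model of a two-phase flow with thermal fluctuations*, arXiv:1804.05557.

[FMT] C. Foias, O. Manley, R. Temam, *Modelling of the interaction of small and large eddies in two dimensional turbulent flows*, RAIRO Modél. Math. Anal. Numér. 22 (1988), 93–118.

[GT] A. Giorgini, R. Temam, *Weak and strong solutions to the nonhomogeneous incompressible Navier–Stokes–Cahn–Hilliard system*, J. Math. Pures Appl. 144 (2020), 194–249.

[L] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models*, Oxford University Press, 1998.

[T] R. Tsuboya, *Stochastically forced compressible Navier–Stokes equations with slip boundary conditions of friction type*, arXiv:2601.15768.

[VW] A. W. van der Vaart, J. A. Wellner, *Weak Convergence and Empirical Processes*, Springer, 1996.
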